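\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\arabic{section}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assump}{Assumption}
\newenvironment{myassump}[1]{\renewcommand\theassump{#1}\begin{assump}}{\end{assump}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\algL}{\mathcal{CIGLRT\text{-}L}}
\newcommand{\algNL}{\mathcal{CIGLRT\text{-}NL}}

\begin{document}
\title{Recursive Distributed Detection for Composite Hypothesis Testing:
A Short Proof of Exponential Error Decay}
\author{Claude}
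\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the two \emph{consensus+innovations} generalized likelihood
ratio tests that Sahu and Kar proposed for detecting an unknown signal in Gaussian
noise over a network. Their large deviations theorem states that both error
probabilities of the linear test, $\algL$, decay exponentially. We prove it from the
triangle inequality, the tail bound for a Gaussian vector of fixed dimension, and one
scalar recursion. The proof gives larger exponents for a wider range of signals and
thresholds. We also give short proofs of their three theorems on the nonlinear test,
$\algNL$. Two corrections to the printed statements are needed, and we prove that
they are needed. One false alarm exponent has a sign error, and the nonlinear results
require a stronger monotonicity condition than the one stated, such as the one used
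in the original proofs.
\end{abstract}

\section{Introduction}
\subsection{Background and Motivation}
The subject of this paper is the error analysis of a network that must decide whether
its sensors see pure noise or a signal with an unknown vector parameter. No single
agent need be able to identify the parameter. In the algorithms of Sahu and Kar
\cite{SK}, every agent maintains a recursive estimate, substitutes it into a
log-likelihood ratio, and averages the result with its neighbors. The estimate and the
statistic are driven by the same noise, and this dependence is the obstacle to a large
deviations analysis.

For linear observations, \cite[Theorem 4.5]{SK} gives exponential bounds on both error
probabilities. We refer to it as the main theorem. Its proof expresses the estimation
error through the whole noise history, a vector whose dimension grows with time. It
then uses a norm inequality for block matrices, the Wishart moment generating function,
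a determinant estimate, and a three-way split of the miss event.

None of this is needed. The statistic is a function of two Gaussian vectors of
\emph{fixed} dimension, the averaged noise and the current estimation error. If both
are small, the decision is correct. A union bound then finishes the proof, and the
dependence between the two vectors never has to be examined. Our contributions are as
follows.

\textbf{Main Contribution 1: A Short Proof of the Main Theorem.}
Theorem~\ref{th:L} and Corollary~\ref{cor:L} contain the miss bound of
\cite[Theorem 4.5]{SK} as printed, and improve the false alarm bound derived in its
proof. The complete argument is Section~\ref{sec:pL} with Appendix~\ref{app:L}, and it
does not depend on the nonlinear material.

\textbf{Main Contribution 2: Short Proofs for Nonlinear Models.}
One conditional expectation gives the false alarm bound $e^{-t\eta}$ at every time $t$
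and threshold $\eta>0$. One supermartingale gives the convergence rate of the estimates,
and with it the asymptotic normality of the statistic and the decay of the miss
probability.

\textbf{Main Contribution 3: Two Necessary Corrections.}
We do not prove two parts of \cite{SK} in their printed form, because they are false.
The false alarm formula in its Theorem 4.5 has a sign error. Its Theorems 4.1 and 4.2,
and the miss assertion of its Theorem 4.3, fail under the monotonicity assumption as
stated. We prove these three under a condition weaker than the inequality that their
original proofs use. Section~\ref{sec:ill} contains both disproofs.

\textbf{Related Work:}
The work relevant here falls into three groups. The first concerns distributed
detection. Error exponents for simple hypotheses were obtained in \cite{BJMXS}. The
algorithms and the results reproved here are due to \cite{SK}, and we know of no other
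proof of them. We keep from \cite{SK} the completion of the square
\eqref{eq:square} and the use of a union bound on the miss event.

The second group concerns recursive estimation. The linear estimator and the positive
definiteness behind its contraction go back to \cite{KM11}. Lyapunov analyses of
nonlinear versions appear in \cite{KM14,SKMP}. Our scalar recursion is a case of
Chung's lemma \cite{Chung}, and our supermartingale follows Robbins and Siegmund
\cite{RS71}. Large deviations of centralized stochastic gradient iterates are studied
in \cite{BJK}.

The third group concerns likelihood ratios with a plug-in estimate based only on the
past. Their martingale property is classical \cite{RS74}; see also \cite{WRB}.
Fractional powers of likelihood ratios are used for decentralized testing among
finitely many hypotheses in \cite{Tsi}. Our nonlinear false alarm bound applies the
same ideas. All of these tools are standard, and what is new is the reduction to them.
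We prove the forms that we need, and use no lemma of \cite{SK}.

\textbf{Paper Organization:}
Sections~\ref{sec:prob} and~\ref{sec:alg} describe the model and the algorithms.
Section~\ref{sec:main} states the results and compares them with \cite{SK}.
Section~\ref{sec:ill} explains the two corrections. Sections~\ref{sec:pNL}
and~\ref{sec:pL} prove the theorems, and Section~\ref{sec:conc} concludes. The
appendices prove the three lemmas and the propositions of Section~\ref{sec:ill}.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm and the induced matrix norm, $\mathbf 1$
for the all-ones vector in $\RR^N$, and $J=\mathbf 1\mathbf 1^\top/N$. A vector without
its agent index is the stack of the agents' vectors. The letter $C$ denotes finite
constants independent of time. Probabilities under the null and under the parameter
$\theta^*$ are $\PP_0$ and $\PP_{\theta^*}$.

\noindent\textbf{Spectral Graph Theory.} The $N$ agents are the vertices of an
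undirected graph with neighborhoods $\Omega_n$ and Laplacian $L$. Its eigenvalues are
$0=\lambda_1\le\lambda_2\le\dots\le\lambda_N$, and $\LL=L\otimes I_M$. For a connected
graph, $\lambda_2>0$ and the kernel of $\LL$ is $\{\mathbf 1\otimes v:v\in\RR^M\}$.

\section{Problem Formulation}\label{sec:prob}
\subsection{System Model and Preliminaries}
At each time $t=0,1,\dots$, agent $n$ observes a vector $y_n(t)\in\RR^{M_n}$, where
\[
\mathcal H_1:\ y_n(t)=h_n(\theta^*)+w_n(t),\qquad \mathcal H_0:\ y_n(t)=w_n(t).
\]
The parameter $\theta^*\in\RR^M$ is unknown. The noises $w_n(t)\sim\mathcal N(0,\Sigma_n)$
are independent across agents and times, with $\Sigma_n$ nonsingular. Multiplying $y_n$
and $h_n$ by $\Sigma_n^{-1/2}$ leaves both algorithms of \cite{SK} unchanged, so
\emph{we take $\Sigma_n=I$ throughout}. Put $\mu_n=h_n(\theta^*)$ and
$\bar M=\sum_nM_n$, and let $\FF_t$ be generated by $y(0),\dots,y(t-1)$.

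\subsection{Preliminaries: Generalized Likelihood Ratio Tests}
The log-likelihood ratio of $\mathcal N(u,I)$ to $\mathcal N(0,I)$ at the point $y$ is
\begin{equation}\label{eq:square}
\ell(u,y)=u^\top y-\tfrac12\|u\|^2=\tfrac12\|y\|^2-\tfrac12\|y-u\|^2 .
\end{equation}
A generalized likelihood ratio test evaluates $\ell$ at an estimate $u$ of the mean.

\section{Distributed Generalized Likelihood Ratio Testing}\label{sec:alg}
Both algorithms start from arbitrary deterministic estimates $\theta_n(0)$ and update
them by
\begin{equation}\label{eq:est}
\theta_n(t+1)=\theta_n(t)-\beta_t\sum_{l\in\Omega_n}\big(\theta_n(t)-\theta_l(t)\big)
+\alpha_t\nabla h_n(\theta_n(t))\big(y_n(t)-h_n(\theta_n(t))\big),
\end{equation}
where $\alpha_t=a/(t+1)$, $a>0$, and $\nabla h_n$ is the $M\times M_n$ gradient. We write
\[
u_n(t)=h_n(\theta_n(t)),\qquad x(t)=\theta(t)-\mathbf 1\otimes\theta^*,\qquad e(t)=u(t)-\mu .
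\]
Agent $n$ forms a statistic $z_n(t)$ using a weight matrix $W$, and declares
$\mathcal H_1$ when $z_n(t)>\eta$. Its error probabilities are
\[
\PP_{FA}(t)=\PP_0(z_n(t)>\eta),\qquad \PP_M(t)=\PP_{\theta^*}(z_n(t)\le\eta).
\]
As in \cite{SK}, we assume throughout that the graph is connected and that $W$ is
symmetric, entrywise nonnegative and stochastic, with $r=\|W-J\|<1$. Thus
$\|W^i-J\|\le r^i$ for $i\ge0$.

\subsection{Non-linear Observation Models: Algorithm $\algNL$}
\noindent\textbf{Decision Statistic Update.} Let $\ell_n(t)=\ell(u_n(t),y_n(t))$. The
update is $(t+1)z(t+1)=tWz(t)+\ell(t)$, so that
\begin{equation}\label{eq:zNL}
t\,z(t)=\sum_{s=0}^{t-1}W^{t-1-s}\ell(s).
\end{equation}

\begin{myassump}{N1}\label{N1}
Each $h_n$ is continuously differentiable and Lipschitz, and $\beta_t=b/(t+1)^{\tau_2}$
with $b>0$ and $0<\tau_2<1$.
\end{myassump}

For $v\in\RR^M$, let $F_n(v)=\nabla h_n(\theta^*+v)\,(h_n(\theta^*+v)-h_n(\theta^*))$.

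\begin{myassump}{N2}\label{N2}
There are constants $\gamma\ge0$ and $c>0$ such that
\[
\gamma\,x^\top\LL x+\sum_{n}x_n^\top F_n(x_n)\ge c\|x\|^2\qquad\text{for all }x\in\RR^{NM}.
\]
\end{myassump}

\begin{Remark}\label{rm:N2}\rm
Assumption A4 of \cite{SK} asks, for every $\theta^*$, that
\begin{equation}\label{eq:A4}
\textstyle\sum_n v^\top F_n(v)\ge c_0\|v\|^2\qquad\text{for all }v\in\RR^M,
\end{equation}
and A5 asks that $ac_0\ge1$ (the constant $c_0$ is called $c_1$ there). The proofs in
\cite{SK} apply this inequality with a different argument at each agent; see $(q2)$ in
Appendix~A of that paper. What they use is therefore \ref{N2} with $\gamma=0$ and $c=c_0$.

Allowing $\gamma>0$ admits locally unobservable models. Indeed, \eqref{eq:A4} implies
\ref{N2} for every $c<c_0/N$ whenever the $F_n$ are $K$-Lipschitz. To see this, write
$x=\mathbf 1\otimes v+d$ with $\sum_nd_n=0$. The left side of \ref{N2} is at least
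$c_0\|v\|^2-2K\sqrt N\|v\|\|d\|+(\gamma\lambda_2-K)\|d\|^2$. For large $\gamma$, this is
at least $c(N\|v\|^2+\|d\|^2)=c\|x\|^2$.
\end{Remark}

\subsection{Linear Observation Models: Algorithm $\algL$}
Now $h_n(\theta)=H_n\theta$. Let $B=\operatorname{diag}(H_1,\dots,H_N)$ and
\[
G=\sum_nH_n^\top H_n,\qquad g=\|B^\top B\|,\qquad c_1=\lambda_{\min}(\LL+B^\top B).
\]
The matrix $B^\top B$ is written $G_H\Sigma^{-1}G_H^\top$ in \cite{SK}.

\begin{myassump}{L1}\label{L1}
The matrix $G$ is nonsingular.
\end{myassump}
This gives $c_1>0$: a null vector of $\LL+B^\top B$ has the form $\mathbf 1\otimes v$
with $v^\top Gv=0$.

\begin{myassump}{L2}\label{L2}
We have $\beta_t=a/(t+1)^{\delta_2}$ with $0<\delta_2\le1$, and $2ac_1>1$.
\end{myassump}
Both assumptions are implied by Assumptions B1--B6 of \cite{SK}.

\noindent\textbf{Decision Statistic Update.} Fix an integer $k\ge1$. Every $k$ steps,
the agents evaluate $\ell$ at their running means
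$s_j(T)=\frac1{T+1}\sum_{i=0}^Ty_j(i)$ and perform $k-1$ rounds of averaging. For $t\ge k$,
\begin{equation}\label{eq:zL}
z_n(t)=\sum_{j=1}^N\phi_j\,\ell\big(u_j(T),s_j(T)\big),\qquad
\phi_j=[W^{k-1}]_{nj},\qquad T=k\lfloor t/k\rfloor-k .
\end{equation}

\section{Main Results}\label{sec:main}
\subsection{Main Results: $\algNL$}
\begin{Theorem}\label{th:NL}
Consider $\algNL$ under Assumption~\ref{N1}, and fix an agent $n$.
\begin{enumerate}
\item[(i)] For all $\eta>0$ and $t\ge1$, we have $\PP_{FA}(t)\le e^{-t\eta}$.
\end{enumerate}
If Assumption~\ref{N2} also holds, then under $\PP_{\theta^*}$:
\begin{enumerate}
\item[(ii)] $t^\tau\|x(t)\|\to0$ almost surely for every $\tau<\min\{1/2,ac\}$;
\item[(iii)] $\PP_M(t)\to0$ for every $\eta<\|\mu\|^2/(2N)$;
\item[(iv)] if $ac>1/4$, then $\sqrt t\,\big(z_n(t)-\|\mu\|^2/(2N)\big)$ converges in
distribution to $\mathcal N(0,\|\mu\|^2/N^2)$.
\end{enumerate}
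\end{Theorem}

When $ac\ge1$, parts (ii) and (iv) are the conclusions of Theorems 4.1 and 4.2 of
\cite{SK}. Parts (i) and (iii) contain the conclusions of its Theorem 4.3. The false
alarm exponent there has the form $\eta\lambda/(N^{-1}+\sqrt N)$ plus a negative term,
with $0<\lambda\le1$, and so it is smaller than $\eta$.

\subsection{Main Results: $\algL$}
Fix an agent $n$ and define
\[
\rho=\max_j\phi_j,\qquad m=\Big(\sum_j\phi_j\|H_j\theta^*\|^2\Big)^{1/2},\qquad
\kappa=\frac{a^2g^2}{2ac_1-1}.
\]

\begin{Theorem}\label{th:L}
Consider $\algL$ under Assumptions~\ref{L1} and~\ref{L2}. For every $\eta>0$,
\[
\limsup_{t\to\infty}\frac1t\log\PP_{FA}(t)\le-\frac\eta\rho .
\]
If moreover $\eta<m^2/2$, then
\[
\limsup_{t\to\infty}\frac1t\log\PP_M(t)\le-\frac{\sigma^2}{2\rho},
\]
where $\sigma$ is the positive root of
\begin{equation}\label{eq:root}
m\sigma+\big(\sqrt\kappa+\kappa/2\big)\sigma^2=m^2/2-\eta .
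\end{equation}
\end{Theorem}

To express this in the constants of \cite{SK}, put
\[
\rho_\pm=\frac1N\pm\sqrt N\,r^{k-1},\qquad S=(\theta^*)^\top G\theta^*,\qquad
D=\frac{S\rho_-}2-\eta .
\]

\begin{Corollary}\label{cor:L}
Under Assumptions~\ref{L1} and~\ref{L2}, if $\eta>0$ and $D>0$, then at every agent
\[
\limsup_{t\to\infty}\frac1t\log\PP_{FA}(t)\le-\frac\eta{\rho_+},\qquad
\limsup_{t\to\infty}\frac1t\log\PP_M(t)\le
-\min\Big\{\frac{D^2}{32S\rho_+^2},\ \frac D{2\kappa\rho_+}\Big\}.
\]
\end{Corollary}

We check that this contains the main theorem \cite[Theorem 4.5]{SK}. In our notation,
that theorem concerns the thresholds satisfying $\eta>\rho_+\bar M/2$ and
$D>NM\kappa\rho_+$. Its condition on $\theta^*$ says that such thresholds exist. Its
miss exponent is $\min\{D^2/(32S\rho_+^2),\,LD(\lambda_0)\}$, where
\[
LD(\lambda)=\frac{\lambda D}{2g\rho_+}+\frac{NM}2\log\Big(1-\frac{\lambda\kappa}g\Big),
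\qquad \lambda_0=\min\Big\{c_4,\ \frac g\kappa-\frac{NMg\rho_+}D\Big\},
\]
and $c_4$ is a positive constant. Since $0<\lambda_0<g/\kappa$, we have
$LD(\lambda_0)<D/(2\kappa\rho_+)$. So Corollary~\ref{cor:L} implies that miss bound.

For the false alarm probability, the proof in \cite{SK} minimizes
$-\lambda\eta/\rho_+-\frac{\bar M}2\log(1-\lambda)$ over $\lambda\in(0,1)$. The minimum is
\begin{equation}\label{eq:sign}
-\frac\eta{\rho_+}+\frac{\bar M}2\Big(1+\log\frac{2\eta}{\rho_+\bar M}\Big),
\end{equation}
which exceeds our bound $-\eta/\rho_+$. The printed statement has a minus sign in front
of $\bar M/2$. The next section shows that this version is false.

\section{Illustration of $\algNL$ and $\algL$}\label{sec:ill}
The two propositions below are proved in Appendix~\ref{app:ill}. They justify our
corrections and are not used in the proofs of the theorems.

\subsection{Illustrative Example: $\algNL$}
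Take two agents joined by an edge, with scalar parameter and observations, $W=J$,
$\theta(0)=0$, $a=5$, $b>0$ and $0<\tau_2<1/2$. Let
\[
h_1(\theta)=\theta+A\sin\theta,\qquad h_2(\theta)=\theta-A\sin\theta,
\]
where $A>0$ and an angle $\omega$ are defined by $A\cos\omega=-6/5$ and
$A\sin\omega=-1/(10\pi)$.

\begin{Proposition}\label{pr:NL}
This model satisfies Assumptions A1--A5 of \cite{SK}, with $c_0=1/2$. Yet for every
$\theta^*$, with positive probability $\theta_n(t)\to\infty$ and $z_n(t)\to-\infty$ at
both agents. In particular, $\liminf_t\PP_M(t)>0$ for every threshold.
\end{Proposition}
Hence \ref{N2} cannot be replaced by \eqref{eq:A4} in any of parts (ii)--(iv) of
Theorem~\ref{th:NL}.

\subsection{Sharpness of the False Alarm Exponent: $\algL$}
\begin{Proposition}\label{pr:L}
Under Assumptions~\ref{L1} and~\ref{L2}, if $\rho_->0$ and $\eta>0$, then
$\liminf_t\frac1t\log\PP_{FA}(t)\ge-\eta/\rho_-$.
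\end{Proposition}
As $k\to\infty$, both $\eta/\rho_+$ and $\eta/\rho_-$ tend to $N\eta$, so our false alarm
exponent is sharp in this limit. The sign-reversed form of \eqref{eq:sign} claims an
exponent of at least $\eta/\rho_++\bar M/2$. It therefore fails for every fixed
$\eta>\bar M/(2N)$ once $k$ is large.

\section{Proof of Main Results: $\algNL$}\label{sec:pNL}
\subsection{Proof of Theorem~\ref{th:NL}}
We need one lemma, which is proved in Appendix~\ref{app:NL}.

\begin{Lemma}\label{le:NL}
Let \ref{N1} and \ref{N2} hold, and let $0<p<\min\{1,2ac\}$. Under $\PP_{\theta^*}$, the
sequence $t^p\|x(t)\|^2$ is bounded in expectation and almost surely bounded.
\end{Lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{th:NL}]
(i) Under $\mathcal H_0$, the vector $y(s)$ is standard Gaussian and independent of
$\FF_s$, while $u(s)$ is $\FF_s$-measurable. For constants $q_j\in[0,1]$, therefore,
\[
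\EE_0\Big[\exp\Big(\sum_jq_j\ell_j(s)\Big)\,\Big|\,\FF_s\Big]
=\exp\Big(\tfrac12\sum_j(q_j^2-q_j)\|u_j(s)\|^2\Big)\le1 .
\]
The entries of every power of $W$ lie in $[0,1]$. Applying this bound in
\eqref{eq:zNL} for $s=t-1,\dots,0$ gives $\EE_0e^{tz_n(t)}\le1$, and Markov's inequality
proves (i).

(ii) Apply Lemma~\ref{le:NL} with $p>2\tau$.

(iii) and (iv) Under $\mathcal H_1$, we have
$\ell_j=\frac12\|\mu_j\|^2+\mu_j^\top w_j+e_j^\top w_j-\frac12\|e_j\|^2$. Write
$W^i=J+(W^i-J)$ in \eqref{eq:zNL} to get
\begin{equation}\label{eq:dec}
t\Big(z_n(t)-\frac{\|\mu\|^2}{2N}\Big)=\frac1N\sum_{s<t}\mu^\top w(s)+R(t),
\end{equation}
where
\[
R(t)=\frac1N\sum_{s<t}e(s)^\top w(s)-\frac1{2N}\sum_{s<t}\|e(s)\|^2
+\sum_{s<t}\big[(W^{t-1-s}-J)\ell(s)\big]_n .
\]
Since the $h_j$ are Lipschitz, Lemma~\ref{le:NL} gives $\EE\|e(s)\|^2=O(s^{-p})$. The
first sum in $R(t)$ is a martingale with second moment
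$\sum_{s<t}\EE\|e(s)\|^2=O(t^{1-p})$, and the second sum has this same expectation. The
third is bounded in $L^1$, because $r<1$ and $\sup_s\EE\|\ell(s)\|<\infty$. Hence
$\EE|R(t)|=O(t^{1-p})$.

The first term on the right of \eqref{eq:dec} is exactly
$\mathcal N(0,t\|\mu\|^2/N^2)$. Dividing by $t$ shows that $z_n(t)\to\|\mu\|^2/(2N)$ in
probability, which gives (iii). If $ac>1/4$, choose $p>1/2$ and divide by $\sqrt t$ to
get (iv).
\end{IEEEproof}

\section{Proof of Main Results: $\algL$}\label{sec:pL}
\subsection{Proof of Theorem~\ref{th:L}}
Call a sequence of Gaussian vectors $X(t)$ in a fixed space $\RR^d$ \emph{$v$-small},
where $v>0$, if
\[
\EE X(t)\to0\qquad\text{and}\qquad\limsup_{t\to\infty}t\,\|\Cov X(t)\|\le v .
\]
The following two lemmas are proved in Appendix~\ref{app:L}.

\begin{Lemma}\label{le:tail}
If $X(t)$ is $v$-small and $\varepsilon>0$, then
$\limsup_t\frac1t\log\PP(\|X(t)\|\ge\varepsilon)\le-\varepsilon^2/(2v)$.
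\end{Lemma}

\begin{Lemma}\label{le:cov}
Under \ref{L1}, \ref{L2} and $\mathcal H_1$, the error $e(t)$ is $\kappa$-small.
\end{Lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{th:L}]
The averaged noise $\xi(T)=\frac1{T+1}\sum_{i=0}^Tw(i)$ is $1$-small. Since $T/t\to1$ in
\eqref{eq:zL}, we may compute exponents with respect to $T$, which we drop from the
notation. Define the seminorm $\|v\|_\phi=(\sum_j\phi_j\|v_j\|^2)^{1/2}$. It satisfies
$\|v\|_\phi\le\sqrt\rho\,\|v\|$ and $\|\mu\|_\phi=m$. By \eqref{eq:square},
\begin{equation}\label{eq:key}
2z_n(t)=\|s\|_\phi^2-\|s-u\|_\phi^2 .
\end{equation}

Under $\mathcal H_0$ we have $s=\xi$, so a false alarm forces
$\|\xi\|\ge\sqrt{2\eta/\rho}$. Lemma~\ref{le:tail} gives the exponent $\eta/\rho$.

Under $\mathcal H_1$ we have $s=\mu+\xi$ and $s-u=\xi-e$. Suppose that
\begin{equation}\label{eq:good}
\|\xi\|<\sigma/\sqrt\rho\qquad\text{and}\qquad\|e\|<\sqrt\kappa\,\sigma/\sqrt\rho .
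\end{equation}
Equation \eqref{eq:root} gives $\sigma<m$. By \eqref{eq:key}, the triangle inequality
and \eqref{eq:root},
\[
2z_n(t)>(m-\sigma)^2-(1+\sqrt\kappa)^2\sigma^2=2\eta .
\]
So a miss forces one of the two inequalities in \eqref{eq:good} to fail. By
Lemmas~\ref{le:tail} and~\ref{le:cov}, each failure has exponent at least
$\sigma^2/(2\rho)$. The union bound completes the proof.
\end{IEEEproof}

\subsection{Proof of Corollary~\ref{cor:L}}
\begin{IEEEproof}
Since $|\phi_j-1/N|\le r^{k-1}$, we have $\rho\le\rho_+$ and
$\rho_-S\le m^2\le\rho_+S$. This gives the false alarm bound, and also
$D\le m^2/2-\eta$ and $D\le\rho_+S$. Let
$\sigma_0=\min\{D/(4\sqrt{\rho_+S}),\sqrt{D/\kappa}\}$. Then
\[
m\sigma_0\le\frac D4,\qquad
\sqrt\kappa\,\sigma_0^2\le\frac D4\sqrt{\frac D{\rho_+S}}\le\frac D4,\qquad
\frac\kappa2\sigma_0^2\le\frac D2 .
\]
Adding these and comparing with \eqref{eq:root} shows that $\sigma\ge\sigma_0$. Hence
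$\sigma^2/(2\rho)\ge\sigma_0^2/(2\rho_+)$, which is the stated miss exponent.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}
We have derived the exponential error bounds for $\algL$ from separate tail bounds on
two Gaussian vectors of fixed dimension. The argument needs no commutativity of the
update matrices and no estimate of the cross term between noise and estimation error.
It also removes the dimension-dependent restrictions on the threshold and the signal.
For $\algNL$, the false alarm bound holds whatever the estimates do, while the other
guarantees need a monotonicity condition that also controls disagreement between
agents. We have not tried to optimize the miss exponent. Using the joint law of $\xi$
and $e$ may improve it.

\appendices
\section{Proof of the Lemma in Section~\ref{sec:pNL}}\label{app:NL}
\begin{IEEEproof}[Proof of Lemma~\ref{le:NL}]
Let $F(x)$ be the stack of the $F_n(x_n)$, and let
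$\zeta_n(t)=\nabla h_n(\theta_n(t))w_n(t)$. By \eqref{eq:est},
\[
x(t+1)=x(t)-\beta_t\LL x(t)-\alpha_tF(x(t))+\alpha_t\zeta(t).
\]
Assumption~\ref{N1} gives $\|F(x)\|\le C\|x\|$, $\EE[\zeta(t)\mid\FF_t]=0$ and
$\EE[\|\zeta(t)\|^2\mid\FF_t]\le C$. In particular, each $V_t=\|x(t)\|^2$ is integrable.
Expand the square and use $\|\LL x\|^2\le\lambda_Nx^\top\LL x$. With $x=x(t)$, this gives
\[
\EE[V_{t+1}\mid\FF_t]\le V_t-2\beta_t(1-\lambda_N\beta_t)\,x^\top\LL x
-2\alpha_tx^\top F(x)+C\alpha_t^2(V_t+1).
\]
For large $t$ we have $\beta_t(1-\lambda_N\beta_t)\ge\gamma\alpha_t$, so \ref{N2} yields
\[
\EE[V_{t+1}\mid\FF_t]\le(1-2c\alpha_t+C\alpha_t^2)V_t+C\alpha_t^2 .
\]
Since $p<2ac$, we have $(t+1)^p(1-2c\alpha_t+C\alpha_t^2)\le t^p$ for large $t$. From
some deterministic time on, therefore,
\[
t^pV_t+C\sum_{s\ge t}(s+1)^p\alpha_s^2
\]
is a nonnegative supermartingale. The series is finite because $p<1$. A nonnegative
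supermartingale has bounded expectation and converges almost surely to a finite limit.
\end{IEEEproof}

\section{Proofs of Lemmas in Section~\ref{sec:pL}}\label{app:L}
\begin{IEEEproof}[Proof of Lemma~\ref{le:tail}]
In distribution, $X(t)=\EE X(t)+(\Cov X(t))^{1/2}Z$ with $Z\sim\mathcal N(0,I_d)$. Fix
$\lambda\in(0,1)$. For large $t$, the event $\|X(t)\|\ge\varepsilon$ forces
$\|Z\|^2\ge\lambda t\varepsilon^2/v$. Since $\EE e^{\lambda\|Z\|^2/2}=(1-\lambda)^{-d/2}$,
its probability is at most $(1-\lambda)^{-d/2}e^{-\lambda^2t\varepsilon^2/(2v)}$. Let
$t\to\infty$ and then $\lambda\uparrow1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{le:cov}]
By \eqref{eq:est},
\[
x(t+1)=A_tx(t)+\alpha_tB^\top w(t),\qquad A_t=I-\beta_t\LL-\alpha_tB^\top B,
\]
and $w(t)$ is independent of $x(t)$. Thus $x(t)$ is Gaussian. Since
$\beta_t\ge\alpha_t$ and $\beta_t\to0$, the eigenvalues of the symmetric matrix $A_t$
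lie in $[0,1-c_1\alpha_t]$ for large $t$. As $\sum_t\alpha_t=\infty$, it follows that
$\EE x(t)\to0$.

Let $q_t=t\|\Cov x(t)\|$ and fix $0<\nu<2ac_1-1$. From
$\Cov x(t+1)=A_t\Cov x(t)A_t+\alpha_t^2B^\top B$ we get, for large $t$,
\[
q_{t+1}\le\frac{t+1}t\Big(1-\frac{ac_1}{t+1}\Big)^2q_t+\frac{a^2g}{t+1}
\le\Big(1-\frac\nu{t+1}\Big)q_t+\frac{a^2g}{t+1}.
\]
Equivalently, $q_{t+1}-a^2g/\nu\le(1-\frac\nu{t+1})(q_t-a^2g/\nu)$. The product of these
factors tends to zero, so $\limsup_tq_t\le a^2g/\nu$. Let $\nu\uparrow2ac_1-1$, and use
$e(t)=Bx(t)$ with $\|B\|^2=g$.
\end{IEEEproof}

\section{Proofs of Propositions in Section~\ref{sec:ill}}\label{app:ill}
\begin{IEEEproof}[Proof of Proposition~\ref{pr:NL}]
The $h_n$ are smooth and Lipschitz and vanish at $0$. The model is globally observable
because $h_1+h_2=2\theta$. For $\theta'=\theta+2v$ with $v\ne0$, direct expansion gives
\[
\sum_{n=1}^2h_n'(\theta)\,\frac{h_n(\theta')-h_n(\theta)}{\theta'-\theta}=2+A^2Q,\qquad
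Q=\frac{\sin v}v\big(\cos v+\cos(2\theta+v)\big).
\]
If $|v|\ge2$, then $|Q|\le1$. If $|v|<2$, then $0<(\sin v)/v\le1/|v|$, so
$Q\ge-(1-\cos v)/|v|\ge-1$. Since $A^2<3/2$, inequality \eqref{eq:A4} holds with
$c_0=1/2$, and $ac_0\ge1$. This verifies A1--A5.

We show that both agents can advance by one period per step forever. Define $d_n(t)$ by
\[
\theta_n(t)=2\pi(t+1)+\omega+(n-1)\pi+d_n(t).
\]
Then $h_n'(\theta_n(t))=1+A\cos(\omega+d_n(t))$ for both agents. While
$|d_1(t)|,|d_2(t)|\le1$, we also have $h_n(\theta_n(t))=2\pi(t+1)+O(1)$ and
$\theta_1(t)-\theta_2(t)=O(1)$. Hence \eqref{eq:est} reads
\[
d_n(t+1)=\Psi(d_n(t))+O\Big(\beta_t+\frac{1+|y_n(t)|}{t+1}\Big),\qquad
\Psi(d)=d-12\pi-10\pi A\cos(\omega+d),
\]
with a deterministic implied constant. Our choice of $A$ and $\omega$ makes
$\Psi(0)=\Psi'(0)=0$. So there is $\varepsilon\in(0,1)$ with $|\Psi(d)|\le\varepsilon/2$
for $|d|\le\varepsilon$. Choose $t_0\ge1$ so that the error term is at most
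$\varepsilon/2$ whenever $t\ge t_0$ and $|y_n(t)|\le\sqrt t$. Consider the independent events
\[
E_1=\{|d_n(t_0)|\le\varepsilon\text{ for }n=1,2\},\qquad
E_2=\{|y_n(t)|\le\sqrt t\text{ for }t\ge t_0,\ n=1,2\}.
\]
Gaussian tails give $\PP_{\theta^*}(E_2)>0$. Given $\theta(t)$, the vector
$\theta(t+1)$ has a positive Gaussian density unless some $h_n'(\theta_n(t))$ vanishes.
The zeros of $h_n'$ form a countable set not containing $0$. By induction,
$\theta(t_0)$ has a positive density, so $\PP_{\theta^*}(E_1)>0$.

On $E_1\cap E_2$, induction gives $|d_n(t)|\le\varepsilon$ for all $t\ge t_0$. Thus
$\theta_n(t)\sim2\pi t$ and $\ell_n(t)\sim-2\pi^2t^2$. By \eqref{eq:zNL},
$z_n(t)\to-\infty$. Fatou's lemma gives the last assertion.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{pr:L}]
This is the change of measure from the Chernoff--Stein lemma \cite{DZ}. Take any
$\theta^*$ with $S>2\eta/\rho_-$. By Corollary~\ref{cor:L},
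$\PP_{\theta^*}(z_n(t)>\eta)\to1$. Let $\Lambda_t=\sum_{s<t}\ell(\mu,y(s))$ be the
log-likelihood ratio on $\FF_t$. Under $\PP_{\theta^*}$, the law of large numbers gives
$\Lambda_t/t\to S/2$. Since $z_n(t)$ is $\FF_t$-measurable, for each $\varepsilon>0$,
\[
\PP_{FA}(t)\ge e^{-t(S/2+\varepsilon)}\,
\PP_{\theta^*}\big(z_n(t)>\eta,\ \Lambda_t\le t(S/2+\varepsilon)\big),
\]
and the last probability tends to $1$. Let $\varepsilon\downarrow0$ and
$S\downarrow2\eta/\rho_-$.
\end{IEEEproof}

\end{document}
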